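\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\hyp}{\mathbb H^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title{A distance formula for the handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a formula, accurate up to a bounded factor, for the word norm in the handlebody group of any genus $g\geq 2$. The norm is the length of a Masur--Minsky hierarchy on the boundary surface, in which every move is weighted by means of the geometry of $\Aut(F_g)$. As a consequence, the distortion of an individual element can be read off from the subwords of its Heegaard diagram.
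\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a handlebody of genus $g\geq2$, with boundary surface $S$ and free fundamental group $F$. The handlebody group $\HH=\Map(V)$ consists of the isotopy classes of orientation preserving homeomorphisms of $V$. It embeds in the mapping class group $G=\Map(S)$, and it surjects onto $\Out(F)$.

Hamenst\"adt and Hensel \cite{HH12} began the study of the word metric of $\HH$ by showing that $\HH$ is exponentially distorted in $G$. They proposed to identify efficient paths in $\HH$, and to compare its geometry with that of $G$ and of $\Out(F)$. For $G$ itself, efficient paths and a distance formula are provided by the hierarchies of Masur and Minsky \cite{MM00}.

In genus $2$, the handlebody group acts geometrically on a $\mathrm{CAT}(0)$ cube complex and has a distance formula \cite{HH21}. In higher genus its Dehn function is exponential \cite{HH21}, so it is not hierarchically hyperbolic (see \cite{Ch22}). Distance formulas are known for the disk graph \cite{MS13} and for an electrification of it \cite{W26}, but these graphs are not locally finite. The distortion of certain stabilizers was computed in \cite{He21}; see \cite{AHHW} for a survey. To our knowledge, no formula for the word norm was known for any $g\geq3$.

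In this article we give such a formula. Its first ingredient depends only on the surface. Every $f\in G$ can be written as a \emph{hierarchical word} $f=s_1\cdots s_n$, whose length is comparable to $|f|_G$. Each letter $s_i$ is a Dehn twist or the identity, and comes with a subsurface $Y_i$ which supports it. Letters and subsurfaces are taken from a fixed finite list. We put $f_i=s_1\cdots s_i$, so that the $i$-th move takes place in $f_i(Y_i)$. The precise definition is given in Section~\ref{sec:words}.

The second ingredient comes from the free group. The \emph{Nielsen norm} $\|u\|$ of $u\in F$ is its word norm in $F\rtimes\Aut(F)$. Coarsely, it is the number of steps needed to produce $u$ from the empty word, if each step appends a letter or applies a Nielsen automorphism. Let $\iota:\pi_1(S)\to F$ be induced by the inclusion. For $h\in G$, a subsurface $Y$ from the list, and $\sigma\in\Out(F)$, we define the \emph{weight}
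\begin{equation}\label{eq:weight}
w_\sigma(h,Y)=1+\min_{\varphi}\max_a\|\varphi^{-1}\iota h_*(a)\|.
\end{equation}
Here $\varphi$ runs over the automorphisms representing $\sigma$, and $a$ runs over a fixed finite generating set of $\pi_1(Y)$.

\begin{thmA}
Let $f\in\HH$, and let $s_1\cdots s_n$ be a hierarchical word for $f$. Then
$$|f|_\HH+1\ \asymp\ \min_{\sigma_1,\dots,\sigma_n\in\Out(F)}\Big(\sum_{i=1}^n w_{\sigma_i}(f_i,Y_i)+\sum_{i=1}^{n-1}d_\Out(\sigma_i,\sigma_{i+1})\Big).$$
\end{thmA}

The symbols $\asymp$ and $\prec$ denote equality and inequality up to a factor which does not depend on $f$. The proof is constructive: it turns any choice of the $\sigma_i$ into a path in $\HH$ from $1$ to $f$. An optimal choice gives a path which is shortest up to a bounded factor.

Theorem A reduces the geometry of $\HH$ to that of $G$ and $\Aut(F)$. It does not evaluate the Nielsen norm, nor the minimum, although this can be done in special cases (Section~\ref{sec:examples}). Note that any description of the word norm of $\HH$ has to account for that of its quotient $\Out(F)$.

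At the cost of a factor $|f|_G$, both the hierarchy and the minimum can be removed. Fix a system $\Sigma$ of $g$ disks which cuts $V$ into a ball. Fix also a finite set $\Gamma$ of simple closed curves which fills $S$ and contains $\partial\Sigma$. The curves of $f\Gamma$, in minimal position with respect to $\partial\Sigma$, form an extended Heegaard diagram for $f$. The intersections with $\partial\Sigma$ spell a cyclic word along each of these curves, which need not be reduced. Put
$$\delta(f)=1+\max\{\|u\| : u\text{ is a subword of one of these cyclic words}\}.$$

\begin{thmB}
Every $f\in\HH$ satisfies
$$\delta(f)\ \prec\ |f|_\HH+1\ \prec\ \delta(f)\cdot(|f|_G+1).$$
\end{thmB}

Since $\delta(f)$ is at most exponential in $|f|_G$, this contains the upper distortion bound of \cite{HH12}. For exponentially distorted elements it determines the word norm up to a logarithmic factor.

The formula also has a consequence which does not mention free groups. Although $\HH$ is distorted, it inherits a convexity property from $G$. Recall that $\Hull_K(x,y)$ consists of those mapping classes which are $K$-close to a geodesic from $x$ to $y$ in the curve graph of every subsurface \cite{BKMM}.

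\begin{corC}
If $x,y\in\HH$ and $x',y'\in\HH\cap\Hull_K(x,y)$, then $d_\HH(x',y')\prec d_\HH(x,y)+1$, with a constant depending only on $K$.
\end{corC}

The idea behind the upper bound is as follows. Hierarchy paths usually run far away from $\HH$, and there is no Lipschitz retraction of $G$ onto $\HH$. However, a triangulation of $S$ \emph{together with} a basis of $F$ determines a disk system. Map $S$ to a rose so that all edges become reduced words, and pull back the midpoints of the petals. This construction is classical \cite{J69,D85}. Related ones give Lipschitz retractions onto mapping class groups and arc graphs of punctured surfaces \cite{HH15,BI18,Fo15}. We show that the construction leads to a point of $\HH$ which depends in a Lipschitz way on the basis. Moreover, a Dehn twist applied to the triangulation moves this point by an amount which is controlled by Nielsen norms near the twisting curve.

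For the lower bound we show that a path in $\HH$ needs at least as much time to pass a move of the hierarchy as the weight of that move indicates. The hyperbolicity of curve graphs allows us to add up these times.

The article is organized as follows. Section~\ref{sec:nielsen} contains two lemmas on Nielsen norms, and hierarchical words are constructed in Section~\ref{sec:words}. In Section~\ref{sec:diagrams} we estimate weights by Heegaard diagrams, which leads to the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:labellings} describes the passage from triangulations to $\HH$. The upper bound and the results above are proved in Section~\ref{sec:upper}, and Section~\ref{sec:examples} treats two examples. The Appendix lists the facts on subsurface projections which we use, and proves a proposition on hulls.

\section{Nielsen norms}\label{sec:nielsen}
In this section we show that the Nielsen norm behaves well under passing to subwords.

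We first fix some conventions. All word metrics are left invariant. ``Bounded'' means bounded in terms of the fixed choices and of the constants, such as $K$, in the hypotheses. The same applies to the factors hidden in $\prec$ and $\asymp$. The image of $z\in\HH$ in $\Out(F)$ is denoted by $\bar z$.

Co-orient the disks $D_1,\dots,D_g$ of $\Sigma$, and let $x_1,\dots,x_g$ be the dual basis of $F$. A path transverse to $\partial\Sigma$ \emph{reads} a word in this basis, and on loops this defines $\iota$. We generate $\Aut(F)$ by the signed permutations of the basis and the map $x_1\mapsto x_1x_2$. The Nielsen norm is symmetric and subadditive, and
$$\|\varphi(u)\|\leq\|u\|+2|\varphi|\qquad\text{for }\varphi\in\Aut(F).$$

The argument for the first lemma goes back to Mosher \cite{Mo96} and Mitra \cite{Mi98}.

\begin{lemma}\label{lem:subword}
Let a finitely generated group $Q$ act by automorphisms on a hyperbolic group $N$, and let $\|\cdot\|$ be a word norm on $N\rtimes Q$. If $v\in N$ has bounded distance from a geodesic in $N$ between $1$ and $u$, then $\|v\|\prec\|u\|+1$.

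In particular, $\|v\|\prec\|u\|+1$ for every subword $v$ of a reduced word $u\in F$.
\end{lemma}
\begin{proof}
Use generators from $N$ and $Q$, and let $(u_t,\varphi_t)$, $0\leq t\leq m$, be a geodesic from $(1,1)$ to $(u,1)$. The metrics $d_t(a,b)=|\varphi_t^{-1}(a^{-1}b)|_N$ on $N$ are all isometric to each other. Moreover, $d_t$ and $d_{t+1}$ are uniformly bi-Lipschitz, and $d_t(u_t,u_{t+1})\leq1$.

Let $v_t$ be a center of the triangle with vertices $1,v,u_t$ for the metric $d_t$. Quasi-isometries coarsely preserve centers, so $d_t(v_t,v_{t+1})$ is bounded. Hence $(v_t,\varphi_t)$ is a path with bounded steps in $N\rtimes Q$. It starts near $(1,1)$ and ends near $(v,1)$.

For the last claim, write the subword as a quotient of two prefixes.
\end{proof}

\begin{lemma}\label{lem:conjugate}
Let $A\subset F$ be finite and nonempty, and let $t\in F$. Then there is $v\in F$ such that
$$\|v\|\prec1+\max_{a\in A}\|a\|\quad\text{and}\quad\|v^{-1}av\|\prec1+\|t^{-1}at\|\ \text{ for all }a\in A.$$
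\end{lemma}
\begin{proof}
Let $v$ be the longest prefix of $t$ which is a prefix of an element of $A$. The first estimate follows from Lemma~\ref{lem:subword}.

Let $1\neq a\in A$, and consider its axis in the Cayley tree. The first point of $[1,t]$ which minimizes the distance to this axis is a prefix of $a$, and hence of $v$. Thus $v$ lies on the axis, or on the shortest segment from $t$ to the axis. In the first case, $v^{-1}av$ is a cyclic permutation of the cyclic reduction of $t^{-1}at$. In the second case it is a subword of the reduced word $t^{-1}at$. In both cases it is a product of at most two subwords, and Lemma~\ref{lem:subword} applies again.
\end{proof}

\section{Hierarchical words}\label{sec:words}
In this section we put the hierarchies of \cite{MM00} into the form we need. The terminology on domains, and the facts (P1)--(P7), can be found in the Appendix.

For a subsurface $Y$, let $\Map(Y)<G$ be the group of mapping classes supported in $Y$. We choose a finite rooted tree of \emph{standard subsurfaces}, with root $S$, as follows. Annuli have no children. If $Y$ is standard and not an annulus, choose a finite set $C_Y$ which meets every $\Map(Y)$-orbit of vertices of the curve graph $\CC(Y)$. For each $c\in C_Y$, the annulus about $c$ and those components of $Y\setminus c$ which are not pairs of pants are \emph{children} of $Y$. We realize them as compact subsurfaces in the interior of $Y$.

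For each standard $Y$, fix finitely many \emph{twist curves} in $Y$ whose Dehn twists generate $\Map(Y)$. For $Y=S$ we include the curves $\partial D_j$. A \emph{$Y$-letter} is a pair $(s,Y)$, where $s$ is one of these twists, its inverse, or the identity.

\begin{defi}
A \emph{nested word over $Y$} is a sequence of letters of the form
\begin{equation}\label{eq:nested}
y_0\,B_1\,y_1\,B_2\cdots B_k\,y_k\qquad(k\geq0),
\end{equation}
where each $y_j$ is a $Y$-letter, and each $B_j$ is empty or a nested word over a child of $Y$. Its \emph{blocks} are the word itself and, recursively, the blocks of the nonempty $B_j$.
\end{defi}

We write the letters of a nested word as $(s_1,Y_1),\dots,(s_n,Y_n)$ and its prefixes as $f_i=s_1\cdots s_i$. The word \emph{represents} $f_n$. The \emph{checkpoints} $h_0,\dots,h_k$ of a block \eqref{eq:nested} are the prefixes of the whole word which end at $y_0,\dots,y_k$. All prefixes which end in the block send $Y$ to the same domain $h_0Y$.

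\begin{defi}
A nested word representing $f$ is \emph{$K$-hierarchical} if the following holds.
\begin{enumerate}[(H1)]
\item Every prefix lies in $\Hull_K(1,f)$.
\item The checkpoints of every block satisfy $|i-j|\leq K\,d_{h_0Y}(h_i,h_j)+K$, where $Y$ is the subsurface of the block.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:existence}
For every $R$ there is $K$ with the following property. Let $Y$ be standard, and let $f\in\Map(Y)$ satisfy $d_W(1,f)\leq R$ for all domains $W$ which are not nested in $Y$. Then $f$ is represented by a $K$-hierarchical word over $Y$.
\end{prop}

For $Y=S$ the hypothesis is empty. A \emph{hierarchical word}, as in Theorem A, is a $K$-hierarchical word over $S$, for any fixed $K$ as large as this proposition requires.

\begin{proof}
If $Y$ is an annulus, write $f$ as a power of the Dehn twist. Otherwise assume the claim for the children of $Y$.

Let $v_0\in C_Y$, and choose a tight geodesic $v_0,\dots,v_l=f(v_0)$ in $\CC(Y)$ \cite[Section~4]{MM00}. For a domain $W\subsetneq Y$, the indices $j$ such that $v_j$ does not cut $W$ form an interval \cite[Lemma~4.10]{MM00}. By (P3), if $v_j$ cuts $W$ then $\pi_W(v_j)$ is close to $\pi_W(1)$ or to $\pi_W(f)$.

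For $0\leq j<l$, apply (P6) to the base marking and the multicurve $\partial Y\cup v_j\cup v_{j+1}$. If $Y$ is a one-holed torus or a four-holed sphere, use $\partial Y\cup v_j$ instead, and make $v_{j+1}$ the transversal of $v_j$. The resulting marking is close to the base marking in all domains not nested in $Y$. By (P5) and (P2) it is close to some $p_j\in\Map(Y)$. Put $p_{-1}=1$ and $p_l=f$. By the previous paragraph, all $p_j$ lie in a uniform hull of $1$ and $f$.

Fix $0\leq j\leq l$ and a component $v$ of $v_j$. It has bounded intersection number with $p_{j-1}\Gamma$ and with $p_j\Gamma$. Hence $v=q_0(c)$, where $c\in C_Y$, $q_0=p_{j-1}b$, and $b$ lies in a fixed finite subset of $\Map(Y)$. Let $Z_1,\dots,Z_r$ be the children of $Y$ determined by $c$; here $r\leq3$. By (P5) there are $u_i\in\Map(Z_i)$ such that $q_i=q_{i-1}u_i$ is close to $p_j$ in the domains nested in $q_0Z_i$, and close to $q_{i-1}$ in all other domains.

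The elements $q_0$ and $p_j$ are already close in the domains cut by $v$, and in those not nested in $Y$. Thus $q_r$ is close to $p_j$ in every domain. By (P2), $p_j=q_rb'$ with $b'$ in a fixed finite subset of $\Map(Y)$. We obtain
$$p_{j-1}^{-1}p_j=b\,u_1\cdots u_r\,b'.$$
Spell $b$ and $b'$ with $Y$-letters. Replace each $u_i$ by a hierarchical word over $Z_i$, with an identity $Y$-letter on either side. Concatenating over $j$ gives a nested word for $f$.

In every domain, $q_i$ is close to $p_{j-1}$ or to $p_j$. So all $q_i$ lie in a uniform hull of $1$ and $f$, and (H1) follows from the induction hypothesis and \eqref{eq:hullconvex}. Each $j$ contributes a bounded number of checkpoints, all of which are close to $v_j$ in $\CC(Y)$. This gives (H2).
\end{proof}

Given a nested word and elements $\sigma_i\in\Out(F)$, we call
$$c(a,b)=\sum_{i=a}^bw_{\sigma_i}(f_i,Y_i)+\sum_{i=a}^{b-1}d_\Out(\sigma_i,\sigma_{i+1})$$
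the \emph{cost} of the positions $a,\dots,b$. The following properties of the weights are immediate from \eqref{eq:weight}. For $z\in\HH$, and for $u$ supported in the complement of $Y$,
\begin{equation}\label{eq:wprops}
w_{\bar z\sigma}(zh,Y)=w_\sigma(h,Y)=w_\sigma(hu,Y)\prec w_\sigma(hu,S).
\end{equation}

\section{Heegaard diagrams}\label{sec:diagrams}
In this section we bound $\delta(f)$ by the word norm, and we bound weights by $\delta(f)$. Fix a hyperbolic metric on $S$ and a base point $o$ in the universal cover $\hyp$.

\begin{lemma}\label{lem:delta}
Every $f\in\HH$ satisfies $\delta(f)\prec|f|_\HH+1$.
\end{lemma}
\begin{proof}
Lift the generators of $\HH$ to $\Aut(\pi_1S)$, and let $Q$ be the group generated by these lifts. It preserves $\ker\iota$, so $\iota$ extends to a homomorphism $\pi_1(S)\rtimes Q\to F\rtimes\Aut(F)$. This homomorphism is Lipschitz. Let $\tilde f\in Q$ be a lift of $f$ of length at most $|f|_\HH$.

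Let $a\in\pi_1(S)$ represent a curve $\gamma\in\Gamma$, and put $u=\tilde f(a^N)$. Translation lengths in $\pi_1(S)$ are bounded from below. So we can fix $N$, independently of $f$, such that a segment of the axis of $u$ which covers $f\gamma$ twice lies in a bounded neighborhood of $[o,uo]$. The norm of $u$ in $\pi_1(S)\rtimes Q$ is $\prec|f|_\HH+1$.

Realize $\partial\Sigma$ by geodesics. Every subword of the cyclic word of $f\gamma$ is read between two points of the above segment. Choose $b,b'\in\pi_1(S)$ such that $bo$ and $b'o$ are near these points. Up to bounded words at both ends, the subword represents $\iota(b^{-1}b')$. Now apply Lemma~\ref{lem:subword} to $b$ and $b'$.
\end{proof}

\begin{prop}\label{prop:hullweight}
If $h\in\Hull_K(1,f)$, then $w_1(h,S)\prec\delta(f)$. Consequently, if $z,z'\in\HH$ and $h\in\Hull_K(z,z')$, then
$$w_{\bar z}(h,S)\prec d_\HH(z,z')+1.$$
\end{prop}
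\begin{proof}
Apply Proposition~\ref{prop:corners} to $h^{-1}$ and $h^{-1}f$, and transport the result by a homeomorphism representing $h$. For each generator $a$ of $\pi_1(S)$ we get a loop representing $h_*(a)$. These loops have a common base point. Each of them consists of boundedly many arcs, and each arc runs at most once around a curve of $\Gamma$ or $f\Gamma$. These curves are in minimal position with respect to $\partial\Sigma$, or are contained in it.

After a small perturbation, every arc reads a word of bounded length or a subword as in the definition of $\delta(f)$, up to a letter at each end. This proves the first claim. The second follows from \eqref{eq:wprops} and Lemma~\ref{lem:delta}.
\end{proof}

\section{The lower bound}\label{sec:lower}
In this section we show that a path in $\HH$ has to pay the cost of a hierarchical word. We need to apply Proposition~\ref{prop:hullweight} to short subpaths, and to ignore what happens outside the subsurface of a block.

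\begin{defi}
Let $Y$ be standard. The pair $(h,Y)$ lies \emph{$K$-between} $z$ and $z'$ if there is $u\in G$, supported in the complement of $Y$, with $hu\in\Hull_K(z,z')$ and $d_{hY}(h,hu)\leq K$.
\end{defi}

The last condition matters only for annuli. The definition implies that
\begin{equation}\label{eq:between}
\pi_W(h)\text{ is close to a geodesic }[\pi_W(z),\pi_W(z')]\text{ for all }W\subset hY.
\end{equation}
It also implies that $(h,Z)$ lies uniformly between $z$ and $z'$ for every child $Z$ of $Y$. If $z,z'\in\HH$, then \eqref{eq:wprops} and Proposition~\ref{prop:hullweight} give
\begin{equation}\label{eq:betweenweight}
w_{\bar z}(h,Y)\prec d_\HH(z,z')+1.
\end{equation}

\begin{lemma}\label{lem:criterion}
There is $K_0$ such that if \eqref{eq:between} holds and $d_{hY}(z,z')\geq K_0$, then $(h,Y)$ lies uniformly between $z$ and $z'$.
\end{lemma}
\begin{proof}
Put $X=hY$. Consider the domains, other than $X$, which are components of $S\setminus\partial X$ or annuli about components of $\partial X$. Apply (P5) to each of them. This gives $u$, supported in the complement of $Y$, such that $hu$ is close to $z$ in all domains nested in one of these, and close to $h$ in all other domains.

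It remains to check the hull condition for a domain $W$ cut by $\partial X$. There $hu$ is close to $\pi_W(\partial X)$. If $X\subsetneq W$, then (P3) shows that a geodesic from $\pi_W(z)$ to $\pi_W(z')$ passes near $\partial X$, provided $K_0$ is large. Otherwise $\partial W$ cuts $X$, and one of $z,z'$ is far from $\partial W$ in $\CC(X)$. By (P4), that element is close to $\partial X$ in $\CC(W)$.
\end{proof}

Let $z_0,\dots,z_m$ be a path with bounded steps in $G$, and let $X$ be a domain. Choose a geodesic $\gamma:[0,L]\to\CC(X)$ from $\pi_X(z_0)$ to $\pi_X(z_m)$. For $h\in G$, let $\rho(h)\in[0,L]$ be the parameter of a point of $\gamma$ closest to $\pi_X(h)$, where $\rho(z_0)=0$ and $\rho(z_m)=L$. For $0<r\leq L$, let $T(r)$ be the first time $t$ with $\rho(z_t)\geq r$. Put $T(r)=0$ for $r\leq0$, and $T(r)=m$ for $r>L$.

\begin{lemma}\label{lem:localize}
For every $K$ and every sufficiently large $R$ there is $K'$ with the following property. Suppose that $(h,Y)$ lies $K$-between $z_0$ and $z_m$, that $X=hY$, and that $r\in[0,L]$ satisfies $|r-\rho(h)|\leq K$. Then $(h,Y)$ lies $K'$-between $z=z_{T(r-R)}$ and $z'=z_{T(r+R)}$.
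\end{lemma}
\begin{proof}
We work in $\CC(X)$, and $O(1)$ denotes quantities bounded independently of $R$. By \eqref{eq:between}, $h$ is $O(1)$-close to $\gamma(r)$.

If $r-R\leq0$, then $z=z_0$. Otherwise $\rho(z)=r-R+O(1)$, and by hyperbolicity a geodesic $[z_0,z]$ has distance at least $R-O(1)$ from $\gamma(r)$. Similarly, if $r+R>L$ then $z'=z_m$. Otherwise $\rho(z')=r+R+O(1)$, and $[z',z_m]$ has distance at least $R-O(1)$ from $\gamma(r)$.

If the first alternative holds at both ends, there is nothing to prove. If not, then $d_X(z,z')\geq R-O(1)$, and $[z,z']$ passes $O(1)$-close to $h$. By Lemma~\ref{lem:criterion} it suffices to verify \eqref{eq:between} for $W\subsetneq X$.

Suppose first that $\partial W$ is $R/2$-close to $\gamma(r)$. Then $d_W(z_0,z)$ and $d_W(z',z_m)$ are bounded by (P3). The claim follows from \eqref{eq:between} for $z_0$ and $z_m$.

Otherwise, since $h$ is close to $[z,z']$, the geodesics $[z,h]$ and $[h,z']$ cannot both pass near $\partial W$. By (P3), one of $d_W(z,h)$ and $d_W(h,z')$ is bounded.
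\end{proof}

\begin{prop}\label{prop:lower}
Consider a $K$-hierarchical word over $S$ of length $n$. Let $z_0,\dots,z_m$ be a path with bounded steps in $G$ such that $\Hull_K(z_0,z_m)$ contains all prefixes of the word. Then $n\prec m+1$.

If $z_0,\dots,z_m$ is a path in the Cayley graph of $\HH$, then $\sigma_1,\dots,\sigma_n$ can be chosen such that $c(1,n)\prec m+1$.
\end{prop}
\begin{proof}
We prove the following by induction over the tree of standard subsurfaces, for all $K$ and all paths simultaneously.

\smallskip
\emph{Let a block over $Y$ occupy the positions $a,\dots,b$, and suppose that $(f_i,Y)$ lies $K$-between $z_0$ and $z_m$ for $a\leq i\leq b$. Then $b-a+1\prec m+1$. If the path is in $\HH$, there are $\sigma_a,\dots,\sigma_b\in\{\bar z_0,\dots,\bar z_m\}$ with $c(a,b)\prec m+1$.}
\smallskip

Write the block as in \eqref{eq:nested}, with checkpoints $h_0,\dots,h_k$. Use the notation above for $X=h_0Y$, and put $r_j=\rho(h_j)$. If $h$ is a prefix which ends in $B_{j+1}$, then $h_j^{-1}h$ fixes a curve of $C_Y$. Hence $d_X(h_j,h)$ is bounded, and so is $|r_j-r_{j+1}|$.

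Fix a large $R$. Let $I_j=[T(r_j-R),T(r_j+R)]$, and let $m_j$ be its length. Consecutive intervals intersect, since $I_j$ and $I_{j+1}$ both contain $T(r_j)$. We claim that
\begin{equation}\label{eq:overlap}
\sum_{j=0}^k(m_j+1)\prec m+1.
\end{equation}
Each $h_j$ is close to $\gamma(r_j)$. By (H2), an interval of length $2R$ therefore contains $r_j$ for only boundedly many $j$. In particular $k+1\prec L+1\prec m+1$. Moreover, if $T(r_j-R)\leq t<T(r_j+R)$, then $r_j$ is $R$-close to $\max_{s\leq t}\rho(z_s)$. So each step of the path belongs to boundedly many $I_j$. This proves \eqref{eq:overlap}.

Lemma~\ref{lem:localize} applies with $r=r_j$ to $h_j$ and to every prefix ending in $B_{j+1}$. Hence the induction hypothesis applies to $B_{j+1}$ and the subpath indexed by $I_j$. Together with \eqref{eq:overlap} this bounds the number of letters.

Now suppose that the path is in $\HH$. For the letters of $B_{j+1}$ we take the elements of $\Out(F)$ given by the induction hypothesis. For the letter $y_j$ we take $\bar z_t$, where $t=\min I_j$. By \eqref{eq:betweenweight} its weight is $\prec m_j+1$. The remaining terms of the cost are distances between elements $\bar z_t$ with $t\in I_j\cup I_{j+1}$. There are at most two of them for each $j$, and they are $\prec m_j+m_{j+1}$. The claim follows from \eqref{eq:overlap}.
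\end{proof}

\section{Labellings and disk systems}\label{sec:labellings}
In this section we associate an element of $\HH$ to a triangulation whose edges are labelled by elements of $F$. We then estimate how it depends on these data.

Put the twist curves and the boundaries of the standard subsurfaces in general position, and thicken the twist curves to thin \emph{twist annuli}. Extend the resulting graph to a triangulation $\tau$ of $S$, in which loops and multiple edges are allowed. We arrange that all standard subsurfaces and all twist annuli are subcomplexes, and that no twist annulus has a vertex in its interior. The annuli of the curves $\partial D_j$ are disjoint, so we may assume that every edge meets $\partial\Sigma$ at most once.

Let $\VV$ be the vertex set of $\tau$, and let $\hat G$ be the pure mapping class group of the punctured surface $S^\circ=S\setminus\VV$. Twisting in the twist annuli lifts every letter $s$ to an element $\hat s\in\hat G$. The image of $\hat h\in\hat G$ in $G$ is denoted by $h$.

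\begin{defi}
A \emph{labelling} of \emph{class} $\sigma\in\Out(F)$ is a homomorphism $\lambda$ from the fundamental groupoid $\pi_1(S,\VV)$ to $F$ which restricts to $\varphi^{-1}\circ\iota$ on a vertex group, for some $\varphi$ representing $\sigma$.
\end{defi}

To \emph{regauge} $\lambda$ by $u\in F$ at a vertex $v$ means to multiply the labels of paths starting at $v$ by $u$ on the left, and those of paths ending at $v$ by $u^{-1}$ on the right. An \emph{elementary move} either regauges by some $x_j^{\pm1}$ at one vertex, or composes $\lambda$ with a generator of $\Aut(F)$ or its inverse. Let $D(\lambda,\lambda')$ be the least number of elementary moves leading from $\lambda$ to $\lambda'$. We record three properties.
\begin{enumerate}[(D1)]
\item For each path $e$ between vertices, $\lambda\mapsto\|\lambda(e)\|$ is $2$-Lipschitz.
\item A labelling of class $\sigma$ is $d_\Out(\sigma,\sigma')$-close to one of class $\sigma'$.
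\item Regauging by $u$ at a vertex moves a labelling by at most $\|u\|$.
\end{enumerate}
The last one holds since composing and regauging at a fixed vertex define an action of $F\rtimes\Aut(F)$. For $\hat h\in\hat G$ and standard $Y$ we put
$$\ell_Y(\hat h,\lambda)=1+\max\{\|\lambda(\hat he)\| : e\text{ is an edge of }\tau\text{ in }Y\}.$$

Mark on each edge $e$ of $\hat h\tau$ one point for each letter of the reduced word $\lambda(e)$. The three words around a triangle have the form $ab^{-1}$, $bc^{-1}$, $ca^{-1}$, without cancellation. Join corresponding letters by disjoint arcs in the triangle. The result is a multicurve $M(\hat h,\lambda)$ in $S^\circ$, possibly with parallel and peripheral components. It is the unique multicurve which is normal with respect to $\hat h\tau$ and meets each edge $e$ in $|\lambda(e)|$ points.

Each component carries a letter and a co-orientation, and a transverse path between vertices reads a word representing its label. In particular, every loop disjoint from $M(\hat h,\lambda)$ is null-homotopic in $V$. Thus the components which are essential in $S$ bound a disk system.

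Fix a marking $\mu^\circ$ of $S^\circ$. Apply (P6) to $\hat h\mu^\circ$ and the nonperipheral components of $M(\hat h,\lambda)$, and call the resulting marking $\mu(\hat h,\lambda)$. Choose $\hat k\in\hat G$ such that $\hat k\mu^\circ$ has bounded distance from $\mu(\hat h,\lambda)$.

\begin{lemma}
The image $k\in G$ of $\hat k$ has bounded distance from $\HH$.
\end{lemma}
\begin{proof}
Let $P$ be the pants decomposition underlying $\mu(\hat h,\lambda)$. Its curves are disjoint from $M(\hat h,\lambda)$ up to isotopy, so their normal closure in $\pi_1(S)$ is contained in $\ker\iota$. The quotient by this normal closure is free of rank $g$. Since free groups are Hopfian, the normal closure equals $\ker\iota$.

There are finitely many possibilities for $\hat k^{-1}P$, and hence for $k_*^{-1}(\ker\iota)$. The stabilizer of $\ker\iota$ in $G$ is $\HH$ (see \cite[Section~5]{He20}). So $k$ lies in one of finitely many cosets $\HH k_i$.
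\end{proof}

We let $\Psi(\hat h,\lambda)$ be an element of $\HH$ closest to $k$. Bounded subsets of $G$ are finite. Therefore, if two of the markings $\mu(\hat h,\lambda)$ have bounded distance, then the corresponding values of $\Psi$ have bounded distance \emph{in $\HH$}.

\begin{lemma}\label{lem:lipschitz}
$d_\HH(\Psi(\hat h,\lambda),\Psi(\hat h,\lambda'))\prec D(\lambda,\lambda')$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ and $\lambda'$ differ by one elementary move. Signed permutations do not change the multicurve. In the other cases, view a labelling as a map from $S$ to the rose. We claim that both labellings arise from a single map to a graph $\Theta$, by collapsing an edge of $\Theta$ which is not a loop.

For $x_1\mapsto x_1x_2$, replace the first two petals by three edges $a,b,c$ between two vertices, and substitute $x_1=ab$ and $x_2=cb$. Then collapse $b$, or collapse $c$. For regauging by $x_j^{\pm1}$ at $v$, subdivide the $j$-th petal, and slide the image of $v$ to the new vertex in the appropriate direction. Then collapse one half of the petal, or the other.

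Tighten the images of the edges of $\hat h\tau$ to reduced paths in $\Theta$. As above we obtain a normal multicurve $M'$, whose components are labelled by the edges of $\Theta$. Collapsing an edge which is not a loop keeps these paths reduced, and deletes the components with that label. Call the remaining multicurve $M$. A reduced path cannot cross the collapsed edge twice in a row. So we have:
\begin{itemize}
\item[$(*)$] Of any two consecutive points of $M'$ on an edge of $\hat h\tau$, at least one lies on $M$.
\end{itemize}

It suffices to show that the markings which (P6) associates to $M$ and to $M'$ are close. We use (P2). If a domain $W$ of $S^\circ$ is cut by $M$, both markings project near $\pi_W(M)$. If $W$ is not cut by $M'$, both project near $\pi_W(\hat h\mu^\circ)$. In the remaining case $W$ is cut by $M'$ but not by $M$, and we have to bound $d_W(\hat h\tau,M')$.

Straighten all curves and edges in a complete hyperbolic metric of finite area on $S^\circ$. This merges parallel components. It also discards peripheral ones, which meet the edges only near their ends. By normality, the order of the remaining intersections along each edge is unchanged.

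If $W$ is not an annulus, some edge meets $W$ in an essential arc. The interior of this arc misses $M$. By $(*)$ it meets $M'$ at most once, which gives the bound.

If $W$ is an annulus with core $c$, choose lifts $\tilde e$ of an edge and $\tilde m$ of a component of $M'$ which cross a lift $\tilde c$ of $c$. Suppose that $\tilde e$ crosses two translates of $\tilde m$ under the stabilizer of $\tilde c$. By $(*)$, it crosses a lift of a component of $M$ between them. This lift is disjoint from both translates, so it separates them, and hence it crosses $\tilde c$. But $M$ does not cut $W$. Thus $\tilde e$ crosses at most one translate, which again gives the bound.
\end{proof}

\begin{lemma}\label{lem:twist}
If $s$ is a $Y$-letter, then $d_\HH(\Psi(\hat h,\lambda),\Psi(\hat h\hat s,\lambda))\prec\ell_Y(\hat h,\lambda)$.
\end{lemma}
\begin{proof}
We may assume $s\neq1$. Let $A$ be the image of the twist annulus under $\hat h$. The triangulations $\hat h\tau$ and $\hat h\hat s\tau$ differ only in the interior of $A$.

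Choose a maximal tree of $\hat h\tau$ in $A$ which contains all but one edge of each boundary circle. Regauge so that its edges have trivial labels. The two remaining boundary edges then have the same label $u$, if they are suitably oriented. Regauging at all vertices of $A$ by the inverse of a prefix of $u$, we make $u$ cyclically reduced. By (D3) and Lemma~\ref{lem:subword}, the resulting labelling $\lambda'$ satisfies $D(\lambda,\lambda')\prec\ell_Y(\hat h,\lambda)$.

We claim that $M=M(\hat h,\lambda')$ equals $M(\hat h\hat s,\lambda')$. If $u=1$, then all labels in $A$ are trivial and this is clear. Otherwise $M$ meets $\partial A$. No arc of $M\cap A$ has both ends on the same boundary circle, since an outermost such arc would give a cyclic cancellation in $u$. So $M\cap A$ consists of parallel arcs which cross $A$.

Isotope the edges of $\hat h\hat s\tau$ in $A$ into minimal position with respect to these arcs. Each of them then reads a subword of a power of $u$, which is a reduced word. Therefore $M$ is normal with respect to $\hat h\hat s\tau$, and has the required intersection numbers. This proves the claim.

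By (P2), the markings $\mu(\hat h,\lambda')$ and $\mu(\hat h\hat s,\lambda')$ are close. Two applications of Lemma~\ref{lem:lipschitz} finish the proof.
\end{proof}

\begin{lemma}\label{lem:ends}
If $h\in\HH$, then $d_\HH(\Psi(\hat h,\lambda),h)\prec\ell_S(\hat h,\lambda)$.
\end{lemma}
\begin{proof}
Let $\lambda_0$ be the labelling obtained by reading intersections with $\partial\Sigma$. Since $h$ preserves $\ker\iota$, there is $\varphi\in\Aut(F)$ such that $\lambda\circ\hat h$ and $\varphi\circ\lambda_0$ agree on the loops at a fixed vertex $v_0$. Each $\varphi(x_j)$ is the value of $\lambda\circ\hat h$ on a fixed loop, so $\|\varphi(x_j)\|\prec\ell_S(\hat h,\lambda)$.

Fix edge paths $t_v$ from $v_0$ to the other vertices $v$. Regauge $\lambda$ at $v$ by $\varphi(\lambda_0(t_v))^{-1}\lambda(\hat ht_v)$. This gives a labelling $\lambda'$ with $\lambda'\circ\hat h=\varphi\circ\lambda_0$ and $D(\lambda,\lambda')\prec\ell_S(\hat h,\lambda)$.

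Every edge of $\tau$ meets $\partial\Sigma$ at most once. So $M(\hat h,\lambda')$ consists of $|\varphi(x_j)|$ parallel copies of $\hat h(\partial D_j)$ for each $j$. Hence $\mu(\hat h,\lambda')$ is close to $\hat h\mu^\circ$, and $\Psi(\hat h,\lambda')$ is close to $h$. Now apply Lemma~\ref{lem:lipschitz}.
\end{proof}

\section{The upper bound}\label{sec:upper}
In this section we lift a sequence in $\Out(F)$ to a sequence of labellings, and use $\Psi$ to obtain a path in $\HH$. The first lemma relates labellings to weights.

\begin{lemma}\label{lem:regauge}
For every labelling $\lambda$ of class $\sigma$, every $\hat h$ and every standard $Y$, there is a labelling $\lambda'$ of class $\sigma$ with
$$D(\lambda,\lambda')\prec\ell_Y(\hat h,\lambda)\quad\text{and}\quad\ell_Y(\hat h,\lambda')\prec w_\sigma(h,Y).$$
\end{lemma}
\begin{proof}
Regauge so that a maximal tree of $\hat h\tau$ in $\hat hY$ has trivial labels. Let $A$ be the resulting set of labels of edges in $\hat hY$. Both the number of elementary moves needed and the Nielsen norms of the elements of $A$ are $\prec\ell_Y(\hat h,\lambda)$.

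The elements of $A$ are the values of $\lambda\circ\hat h$ on fixed loops in $Y$ with a common base point. By \eqref{eq:weight} there is $t\in F$ with $\|t^{-1}at\|\prec w_\sigma(h,Y)$ for all $a\in A$. Take $v$ from Lemma~\ref{lem:conjugate}, and regauge by $v^{-1}$ at all vertices of $\hat hY$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $f\in\HH$ be represented by a nested word over $S$ of length $n$. Then $|f|_\HH\prec c(1,n)$ for every choice of $\sigma_1,\dots,\sigma_n$.
\end{prop}
\begin{proof}
Put $\hat f_i=\hat s_1\cdots\hat s_i$ and $\hat f_0=1$. We first show the following, by induction over the tree of standard subsurfaces.

\smallskip
\emph{Let a block over $Y$ occupy the positions $a,\dots,b$, and let $\lambda$ have class $\sigma_a$. Then there are labellings $\lambda_a,\dots,\lambda_b$ of classes $\sigma_a,\dots,\sigma_b$ such that}
\begin{equation}\label{eq:lift}
D(\lambda,\lambda_a)+\sum_{i=a}^{b-1}D(\lambda_i,\lambda_{i+1})+\sum_{i=a}^b\ell_{Y_i}(\hat f_i,\lambda_i)\prec\ell_Y(\hat f_{a-1},\lambda)+c(a,b).
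\end{equation}

A $Y$-letter sends each edge in $Y$ to a path which is homotopic in $Y$ to a bounded edge path. So multiplying $\hat h$ on the right by a $Y$-letter changes $\ell_Y(\hat h,\cdot)$ by a bounded factor. At the position $i$ of each $Y$-letter of the block we will choose $\lambda_i$ by Lemma~\ref{lem:regauge}. Then
\begin{equation}\label{eq:reset}
\ell_Y(\hat f_i,\lambda_i)\prec w_{\sigma_i}(f_i,Y),
\end{equation}
with the constant of that lemma, so no errors accumulate along the block. For $i=a$ we apply the lemma to $\lambda$.

Let $i<j$ be the positions of consecutive $Y$-letters, and suppose that $\lambda_i$ has been chosen. Assume first that there is a block over a child $Z$ between them. Move $\lambda_i$ to the class $\sigma_{i+1}$ by (D2), and apply the induction hypothesis. By \eqref{eq:reset} and (D1), the right side of \eqref{eq:lift} for this block is $\prec c(i,j)$. In particular,
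$$D(\lambda_i,\lambda_{j-1})\prec c(i,j)\quad\text{and}\quad\ell_Z(\hat f_{j-1},\lambda_{j-1})\prec c(i,j).$$
An edge $e$ in $Y$ which is not in $Z$ satisfies $\hat f_{j-1}e=\hat f_ie$. So \eqref{eq:reset} and (D1) give
$$\ell_Y(\hat f_{j-1},\lambda_{j-1})\prec c(i,j).$$
If $j=i+1$, this estimate is just \eqref{eq:reset}. In both cases, move $\lambda_{j-1}$ to the class $\sigma_j$ and apply Lemma~\ref{lem:regauge} with $\hat h=\hat f_j$. The resulting labelling $\lambda_j$ satisfies $D(\lambda_{j-1},\lambda_j)\prec c(i,j)$. The costs $c(i,j)$ add up to at most $2c(a,b)$, and \eqref{eq:lift} follows.

We apply this to the whole word. By Lemma~\ref{lem:regauge} we may start with a labelling $\lambda$ such that $\ell_S(1,\lambda)\prec w_{\sigma_1}(f_1,S)$. Then the left side of \eqref{eq:lift} is $\prec c(1,n)$. Consider the sequence
$$1,\ \Psi(\hat f_0,\lambda_1),\ \Psi(\hat f_1,\lambda_1),\ \Psi(\hat f_1,\lambda_2),\ \Psi(\hat f_2,\lambda_2),\ \dots,\ \Psi(\hat f_n,\lambda_n),\ f$$
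in $\HH$. Its first and last steps are bounded by Lemma~\ref{lem:ends}. The other steps are bounded alternately by Lemmas~\ref{lem:twist} and~\ref{lem:lipschitz}. The total length is therefore $\prec c(1,n)$.
\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem A]
The upper bound for $|f|_\HH$ is Proposition~\ref{prop:upper}. For the lower bound, apply Proposition~\ref{prop:lower} to a geodesic from $1$ to $f$ in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first inequality is Lemma~\ref{lem:delta}. For the second, take a hierarchical word for $f$. Proposition~\ref{prop:lower}, applied to a geodesic in $G$, gives $n\prec|f|_G+1$. Choose $\sigma_i=1$ for all $i$. By (H1), \eqref{eq:wprops} and Proposition~\ref{prop:hullweight}, every weight is $\prec\delta(f)$. Now apply Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary C]
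We may assume $x'=1$. By (H1) and \eqref{eq:hullconvex}, the prefixes of a hierarchical word for $y'$ lie in a uniform hull of $x$ and $y$. Apply Proposition~\ref{prop:lower} to a geodesic from $x$ to $y$ in $\HH$, and then Proposition~\ref{prop:upper}.
\end{proof}

\section{Two examples}\label{sec:examples}
Both examples rely on a theorem of Alibegovi\'c \cite{A02}: elements of infinite order in the outer automorphism group of a free group have positive translation length. There are natural homomorphisms $F\rtimes\Aut(F)\to\Aut(F)\to\Out(F_{g+1})$, and translation length is invariant under conjugation. Hence there is $\epsilon>0$ with
\begin{equation}\label{eq:alibegovic}
\|\varphi(x_1)^N\|\geq\epsilon|N|\qquad\text{for all }\varphi\in\Aut(F),\ N\in\mathbb Z.
\end{equation}

In the first example the minimum in Theorem A can be evaluated. Let $U$ be the torus with $2g-2$ holes obtained by cutting $S$ along $\partial D_2,\dots,\partial D_g$. We may choose the standard subsurfaces so that $U$ is one of them. By Proposition~\ref{prop:existence}, every element of $\Map(U)$ is represented by a hierarchical word over $U$, after multiplication by suitable twists about $\partial U$.

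\begin{cor}
Let $f\in\HH$ be represented by a $K$-hierarchical word over $U$. Let $e_i$ be the largest absolute value of the algebraic intersection number of $\partial D_1$ with $f_i(a)$, where $a$ runs over the generators of $\pi_1(Y_i)$. Then
$$|f|_\HH+1\ \asymp\ |\bar f|_\Out+\sum_i(1+e_i).$$
\end{cor}
\begin{proof}
Add identity letters for the ancestors of $U$ at both ends. This gives a hierarchical word over $S$. For $\sigma=1$, the new letters have weight $\prec|\bar f|_\Out+1$.

A loop in $U$ reads a power of $x_1$, and the exponent is its algebraic intersection number with $\partial D_1$. So the $i$-th original letter has weight at most $1+e_i$ for $\sigma=1$. By \eqref{eq:alibegovic} it has weight at least $1+\epsilon e_i$ for every $\sigma$. Since $|\bar f|_\Out\prec|f|_\HH$, the claim follows from Theorem A.
\end{proof}

The second example shows that the norms of $f$ in $G$ and in $\Out(F)$ alone do not control its norm in $\HH$.

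\begin{cor}
There are $f_k\in\HH$ with $\bar f_k=1$ such that $|f_k|_G$ grows at most linearly and $|f_k|_\HH$ grows exponentially in $k$.
\end{cor}
\begin{proof}
Let $E\subset U$ be a one-holed torus containing $\partial D_1$. We may assume $\partial E\in\Gamma$. Let $\psi\in\Map(E)$ be pseudo-Anosov on $E$. Choose a curve $\beta$ which meets $\partial D_2$ once and meets $\partial E$ essentially. Let $\alpha$ be the boundary of a regular neighborhood of $\beta\cup\partial D_2$. Then $\alpha$ meets $\partial E$ essentially.

Every curve $\psi^k(\alpha)$ is a band sum of two copies of $\partial D_2$, and so bounds a disk. Hence $f_k=\psi^kT_\alpha\psi^{-k}$ lies in $\HH$, and $\bar f_k=1$. The curve $f_k(\partial E)=\psi^kT_\alpha(\partial E)$ contains an arc in $E$ which reads $x_1^{N_k}$, where $|N_k|$ grows exponentially. Now apply \eqref{eq:alibegovic} and Theorem B.
\end{proof}

\appendix
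\section{Markings and hulls}
In this Appendix we state the facts about subsurface projections which were used above, and we prove Proposition~\ref{prop:corners}.

A \emph{domain} is the isotopy class of a connected essential subsurface other than a pair of pants. Annuli are allowed, and the boundary of an annulus is understood to be its core. We write $W\subset Y$, and say that $W$ is \emph{nested} in $Y$, if $W=Y$, or if $W$ can be isotoped into $Y$ and is not an annulus about a component of $\partial Y$. A multicurve \emph{cuts} $W$ if its subsurface projection $\pi_W$ to the curve graph $\CC(W)$ is nonempty. The diameter of a union of two projections is denoted by $d_W$.

Markings are complete clean markings in the sense of \cite{MM00}. We identify $h\in G$ with the image under $h$ of a base marking. Its projections are uniformly close to those of $h\Gamma$. The following facts hold for $S$. Those which do not mention $G$ also hold for $S^\circ$.

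\begin{enumerate}[(P1)]
\item The graphs $\CC(W)$ are uniformly hyperbolic \cite{MM99}. The distance between the projections of two systems of curves or arcs is bounded in terms of their intersection number. In particular, the maps $\pi_W$ are uniformly coarsely Lipschitz on the marking graph \cite[Section~2]{MM00}.
\item Two markings whose projections to all domains are uniformly close have bounded distance in the marking graph \cite[Theorem~6.12]{MM00}.
\item If $W\subsetneq Y$, and every vertex of a geodesic in $\CC(Y)$ cuts $W$, then the geodesic has bounded projection to $\CC(W)$ \cite[Theorem~3.1]{MM00}. This applies to every geodesic which has distance at least $3$ from $\partial W$.
\item If $\partial W$ cuts $Y$ and $\partial Y$ cuts $W$, then for every marking $\mu$, one of $d_Y(\mu,\partial W)$ and $d_W(\mu,\partial Y)$ is bounded \cite[Theorem~4.3]{Be06}.
\item Let $h,h'\in G$, and let $Y$ be a domain such that $\partial Y$ has bounded intersection number with $h\Gamma$. Then there is $u\in\Map(Y)$ such that $d_W(uh,h')$ is bounded for all $W\subset Y$, and $d_W(uh,h)$ is bounded for all other $W$.
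\item For every marking $\mu$ and every multicurve $M$, there is a marking $\mu'$ whose pants decomposition contains $M$, such that $d_W(\mu,\mu')$ is bounded for all $W$ not cut by $M$.
\item Suppose that simple closed geodesics $\alpha_n$ converge in the Hausdorff topology. Suppose that the limit contains a minimal lamination $\nu$ which fills a nonannular domain $W$. Then $\pi_W(\alpha_n)$ converges to the point $\nu$ of the Gromov boundary of $\CC(W)$.
\end{enumerate}
Facts (P5) and (P6) express the product structure of the set of markings which contain a given multicurve \cite[Section~3]{BKMM}. Fact (P7) is a standard consequence of Klarreich's description of the boundary \cite{K22}.

The set $\Hull_K(x,y)$ consists of all $h\in G$ such that, for every domain $W$, the projection $\pi_W(h)$ is $K$-close to a geodesic from $\pi_W(x)$ to $\pi_W(y)$. By hyperbolicity, for each $K$ there is $K'$ with
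\begin{equation}\label{eq:hullconvex}
\Hull_K(x',y')\subset\Hull_{K'}(x,y)\qquad\text{for all }x',y'\in\Hull_K(x,y).
\end{equation}

The next proposition says that a point of the hull can be assembled from boundedly many arcs of the two endpoints. It is similar in spirit to the use of bicorn curves in \cite{PS17}. Given $z,z'\in G$, realize $z\Gamma$ and $z'\Gamma$ by geodesics in the fixed hyperbolic metric. Call a segment in $\hyp$ \emph{admissible} if its projection runs at most once around one of these geodesics.

\begin{prop}\label{prop:corners}
For every $K$ there is $k$ with the following property. If $1\in\Hull_K(z,z')$, then there is $q\in\hyp$ such that, for each generator $a$ of $\pi_1(S)$, the points $q$ and $aq$ are joined by a concatenation of at most $k$ admissible segments.
\end{prop}
\begin{proof}
Suppose not, and let $z_n,z_n'$ be a counterexample for $k=n$. After passing to a subsequence, $z_n\gamma$ and $z_n'\gamma$ converge in the Hausdorff topology to geodesic laminations, for every $\gamma\in\Gamma$. Let $\Lambda$ be the union of the limits of the $z_n\gamma$, and $\Lambda'$ that of the $z'_n\gamma$. By a \emph{leaf} we mean a leaf of one of these laminations, or a lift of it to $\hyp$.

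A \emph{strand} is a sequence $(l_n)$ of lifts of curves of $z_n\Gamma\cup z_n'\Gamma$ which converges to a leaf. Every leaf in $\hyp$ is the limit of a strand. Two strands are \emph{linked} if bounded sequences of points on them can be joined, for large $n$, by a bounded number of admissible segments. A subsegment of $l_n$ of bounded length is a union of boundedly many admissible segments. So being linked is an equivalence relation. Strands whose limits cross transversely are linked. To reach a contradiction, it suffices to find a strand which is linked to all of its translates.

Call a complete geodesic \emph{free} if it crosses no leaf transversely.

\smallskip
\emph{Step 1: free simple closed geodesics.} Let $c$ be one. Since $z_n\Gamma$ and $z_n'\Gamma$ fill, both cross $c$, at angles which tend to zero. Thus $c$ is a leaf. It follows that free simple closed geodesics are pairwise disjoint, and finite in number. We give them disjoint embedded collars.

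The twisting of $z_n\Gamma$ and of $z_n'\Gamma$ about $c$ tends to infinity. By the hull condition for the annulus about $c$, they twist in opposite directions. After passing to a subsequence, these directions do not depend on $n$.

Consider a lift $\tilde c$, and the lift of its collar. Translate a lift of a curve of $z_n\Gamma$ which crosses $\tilde c$, so that it enters the collar from a prescribed side within a fixed compact set. After passing to a further subsequence, this gives a strand. Its limit lies on the prescribed side and is asymptotic to $\tilde c$. For the two sides we obtain the two different ends of $\tilde c$. For $z'_n\Gamma$ the same holds, with the two ends interchanged. This has two consequences.

\begin{enumerate}[(a)]
\item On each side of $\tilde c$ there are leaves asymptotic to either end of $\tilde c$.
\item There are two linked strands whose limits are asymptotic to $\tilde c$ and lie on opposite sides of it.
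\end{enumerate}

To see (b), take the strand of $z_n\Gamma$ entering from the first side, and the strand of $z_n'\Gamma$ entering from the second side. Both run arbitrarily far towards the same end of $\tilde c$ before they leave the collar on the opposite side. So they intersect inside the collar. Since the collar is embedded, a segment which crosses it once is admissible.

\smallskip
\emph{Step 2: every free geodesic $b$ in $\hyp$ covers a free simple closed geodesic.} Let $B$ be the closure of the projection of $b$ to the unit tangent bundle of $S$. It consists of free geodesics. By the closing lemma, every neighborhood of $B$ contains a closed geodesic. Every closed geodesic meets $z_n\Gamma$ for all $n$, and hence meets $\Lambda$. So some geodesic in $B$ meets $\Lambda$. Being free, it is a leaf of $\Lambda$.

Thus $B$ contains a minimal lamination $\nu$ which lies in the limit of some sequence $z_n\gamma$. Apply the same argument to a leaf of $\nu$ and to $\Lambda'$. It shows that $\nu$ also lies in the limit of some sequence $z'_n\gamma'$.

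If $\nu$ is not a closed curve, it fills a nonannular domain $W$. By (P7), the sequences $\pi_W(z_n)$ and $\pi_W(z_n')$ converge to the same boundary point. The geodesics between them then leave every bounded set, which contradicts the hull condition.

So $\nu$ is a free simple closed geodesic $c$, and translates of $b$ converge to $\tilde c$. They do not cross the leaf $\tilde c$. Consider a geodesic other than $\tilde c$ which does not cross it, but stays close to it for many periods. It is not asymptotic to both ends of $\tilde c$. So it is crossed by a translate, under the stabilizer of $\tilde c$, of one of the leaves in (a). Therefore $b$ is a lift of $c$.

\smallskip
\emph{Step 3: linking all strands.} Let $P$ be a component of the complement in $\hyp$ of all free geodesics. If there are none, then $P=\hyp$. Let $\mathcal K$ be an equivalence class of leaves in $P$, for the relation generated by transverse crossing. Its union is connected. Let $C$ be the closed convex hull of this union.

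A leaf which crosses a boundary geodesic of $C$ has points of this union on both sides. It then belongs to $\mathcal K$ and lies in $C$, which is absurd. So the boundary geodesics of $C$ are free. For the same reason $C$ is not a single line, since that line would be a free geodesic in $P$. By Step 2 the free geodesics form a locally finite family of disjoint lines, and it follows that $C$ is the closure of $P$.

Hence every leaf in $P$ has points of the union of $\mathcal K$ on both sides, and belongs to $\mathcal K$. Since $\mathcal K$ has more than one element, all strands with limits in $P$ are linked.

By (b), strands with limits in adjacent components are linked as well. So all strands whose limits are not free are linked to each other. There is such a strand, by (a) if there are free geodesics and trivially otherwise. It is linked to all of its translates, which is the desired contradiction.
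\end{proof}

\end{document}
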